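# Short proofs for load balancing under adaptive bin deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan, Sapir and Stemmer bounded the recourse and maximum load of several randomized allocation rules when an adaptive adversary deletes bins. We reprove their theorems by short, self-contained arguments. For their hardest case, the 2-split rule, one potential function and Markov's inequality bound the recourse and the load together. This also improves the load bound from polylogarithmic with constant probability to $O(\log n)$ with high probability. The argument extends to any number of deletions, which they left open.

## 1. Introduction

### The game

We place $n$ balls in $n$ bins. In each of $T$ rounds, where $1\le T\le n-1$, an adversary who sees the whole past deletes a bin. The balls of that bin are thrown into the remaining *live* bins by one of three rules.

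- **Uniform.** Each ball goes to an independent, uniformly random live bin.
- **Two choices.** Each ball in turn draws two independent, uniformly random live bins and goes to the less loaded one. Ties are broken arbitrarily.
- **2-split.** The $k$ balls form two *packets*, of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Each packet goes to an independent, uniformly random live bin. Our proof also covers the variant in which the two bins must be distinct.

The initial placement uses two choices for the second rule and is uniform otherwise. The *recourse* is the total number of ball moves. The *maximum load* is taken over all bins and all times.

Fix any constant $c\ge1$. "With high probability" (w.h.p.) means with probability $1-O(n^{-c})$. Implied constants depend only on $c$, and $n$ is large in terms of $c$. Put
$$\ell=\Big\lceil\log_2\frac{n}{n-T}\Big\rceil ,$$
so that $\ell=1$ when $T\le n/2$.

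### Previous results

The game goes back to Bhattacharya, Saranurak and Sukprasert [3]. Fine, Kaplan and Stemmer [4] proved that the uniform rule has recourse $O(n\log n)$ for $T=n-1$, and asked about 2-split.

The best bounds I know of, and their only earlier proofs, are due to Kaplan, Sapir and Stemmer [5]. They hold w.h.p. except where noted.

| Rule | Recourse | Maximum load |
|---|---|---|
| Uniform, $\ell<\log\log n$ | $O(\ell n)$ | $O\big(\log n\,\log\frac{\log\log n}{\log\log n-\ell}\big)$ |
| Uniform, $\ell\ge\log\log n$ | $O(\ell n)$ | $O(2^\ell+\log n\log\log\log n)$ |
| Two choices | $O(\ell n)$ | $O(2^\ell+\ell\log\log n)$ |
| 2-split, $T=n/2$ | $O(n)$ | $(\log n)^{O(\log(1/\delta))}$ with probability $1-\delta$ |

### Results

**Theorem 1.** *Against any adaptive adversary, the following hold w.h.p.*

*(a) The uniform rule has recourse $O(\ell n)$ and maximum load $O\Big(2^\ell+\dfrac{\log n}{\log(2+2^{-\ell}\log n)}\Big)$.*

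*(b) The two-choices rule has recourse $O(\ell n)$ and maximum load $O(2^\ell+\log\log n)$.*

*(c) For $T\le n/2$, the 2-split rule has recourse $O(n)$ and maximum load $O(\log n)$.*

For $T=n/2$, parts (a) and (b) give linear recourse, with loads $O(\log n/\log\log n)$ and $O(\log\log n)$.

Theorem 1 implies every entry of the table. For (a), let $d=\log\log n-\ell$. If $d\le0$, our load bound is $O(2^\ell)$. If $d>0$, it is $O(\log n/(1+d))$, which is $O(\log n\,\log(1+\ell/d))$. Part (c) covers all $\delta\ge1/n$, and for smaller $\delta$ the bound in the table is trivial.

The proof of (c) also settles the case $T=(1-o(1))n$, left open in [5].

**Theorem 2.** *For every $T\le n-1$ and any adaptive adversary, w.h.p. the 2-split rule has recourse $O(\ell n)$ and maximum load $O(2^\ell\log n)$.*

For $T\ge n/2$ this recourse is optimal, since the adversary can always delete a fullest bin.

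### What is simpler

For 2-split, [5] bounds the recourse through a chain of $n/2$ coupled hybrid games, a "toy" game, the analysis of the uniform rule, and McDiarmid's inequality. It bounds the load separately, using an exponential potential, restarts, and Azuma's inequality. Section 2 replaces all of this by a calculation about a single round.

For the other two rules, [5] couples each phase of the game to a static process and invokes the static load theorems [2, 7]. Section 3 uses only union bounds in the original game. It needs no coupling and no static theorem.

Section 4 proves the remaining theorem of [5], on oblivious adversaries, in a few lines. Section 5 proves Theorem 2 and is not needed for anything else.

**Borrowed ideas.** The division into phases, the union bound over surviving sets, and the forest in Section 4 come from [5]. Exponential potentials are standard [6], and [5] uses one with a stopping time. Our potential is a mixture of exponentials, in the spirit of Robbins [8]. The layered induction in Section 3 adapts that of Azar, Broder, Karlin and Upfal [1].

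### Phases

Let $s_j=n/2^j$. For $1\le j\le\ell$, *phase $j$* consists of the rounds whose deletion leaves $m$ live bins with $s_j\le m<2s_j$. It has at most $2s_j$ rounds. If $T\le n/2$, the whole game is phase 1.

## 2. The 2-split rule

Fix a phase $j$ and write $s=s_j$. For Theorem 1(c), only $s=n/2$ is needed. Set
$$\eta=10^{-4},\qquad x=3(c+1)\ln n,\qquad \varepsilon=\frac{x}{\eta s},\qquad \lambda=\frac{\eta^2s}{n},$$
and assume $\varepsilon\le1/16$. When $s=n/2$, we have $\varepsilon=\Theta(\log n/n)$ and $\lambda$ is a constant.

Write $L_i$ for the load of bin $i$, and define
$$f(L)=1-\varepsilon+\varepsilon e^{\lambda L},\qquad g(p)=\eta\min\{1,\varepsilon\lambda p\},$$
$$\Phi=\sum_{i\text{ live}}\ln f(L_i)+\sum_{p}g(p).$$
The second sum is over the sizes $p$ of the packets thrown so far in this phase. All terms are nonnegative. The first sum controls the loads, and the second controls the recourse.

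Let $\Phi_0$ be the value of $\Phi$ at the start of the phase. Call the phase *good* if $\Phi\le x$ at its start and after each of its rounds.

**Lemma 3.** *In a good phase, every load is at most $2x/\lambda$, and the recourse is at most $(1+2\varepsilon x)\,n/\eta^2$.*

*Proof.* Every load $L$ satisfies $\varepsilon e^{\lambda L}\le f(L)\le e^x$. Since $1/\varepsilon\le n\le e^x$, this gives $L\le2x/\lambda$.

The same bound holds for every packet size $p$, so $\eta\varepsilon\lambda p\le(1+2\varepsilon x)\,g(p)$. Sum over the packets, using $\sum g(p)\le x$ and $\eta\varepsilon\lambda=\eta^2x/n$. ∎

**Lemma 4.** *Given the history before the phase, the probability that it is not good is at most $e^{\Phi_0-0.9x}$.*

*Proof.* We show that $e^\Phi$ barely grows in expectation. Consider a round that starts with $\Phi\le x$, and condition on the past and on the adversary's choice. Deleting a bin of load $k$ divides $e^\Phi$ by $f(k)$. Then two packets are thrown.

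*One packet.* For a packet of size $p$, put $z=e^{\lambda p}-1\ge\lambda p$. If it lands on a bin of load $L$, it multiplies $e^\Phi$ by
$$e^{g(p)}\,\frac{f(L+p)}{f(L)}=e^{g(p)}\big(1+w(L)z\big),\qquad\text{where } w(L)=1-\frac{1-\varepsilon}{f(L)}\in[0,1].$$
Since $f\ge1$ and $1-1/f\le\ln f$, we have $w(L)\le\varepsilon+\ln f(L)$. So the sum of $w(L_i)$ over the $m\ge s$ live bins is at most $\varepsilon m+x$ before the first packet. Wherever that packet lands, the sum rises by at most $1$. Hence, for either packet, the conditional mean of $w$ at its target is at most
$$\varepsilon+2x/s=(1+2\eta)\varepsilon .$$
(If the targets must be distinct, the second mean is at most $\varepsilon+x/(m-1)$, and the same bound holds.)

Now use $e^{g(p)}\le1+2g(p)$, together with $g(p)\le\eta\varepsilon z$ and $g(p)\le\eta$. The conditional mean of the packet's factor is at most
$$\big(1+2g(p)\big)\big(1+(1+2\eta)\varepsilon z\big)\le1+qz,\qquad\text{where } q=(1+7\eta)\varepsilon .$$

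*One round.* Let $z_1\le z_2$ be the values of $z$ for the two packets. Their sizes add up to $k$ and differ by at most one, and $e^\lambda\le1+\eta$. Therefore
$$f(k)=1+\varepsilon(z_1+z_2+z_1z_2),\qquad z_2\le2z_1+\eta .$$
Also $q^2\le4\varepsilon^2\le\varepsilon/4$. It follows that
$$
\begin{aligned}
(1+qz_1)(1+qz_2)-f(k)&=7\eta\varepsilon(z_1+z_2)-(\varepsilon-q^2)z_1z_2\\
&\le\varepsilon\big(7\eta^2+21\eta z_1-\tfrac34z_1^2\big)\\
&\le154\,\eta^2\varepsilon ,
\end{aligned}
$$
where the last step maximizes the quadratic. Since $f(k)\ge1$, the round multiplies $e^\Phi$ by at most $1+154\eta^2\varepsilon$ in conditional expectation.

*The phase.* Check $\Phi$ at the start and after each round, and freeze it the first time it exceeds $x$. There are at most $2s$ rounds, so its final value satisfies
$$\mathbb E\,e^{\Phi}\le\exp(\Phi_0+308\eta^2\varepsilon s)=\exp(\Phi_0+308\eta x)\le e^{\Phi_0+0.1x}.$$
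Markov's inequality finishes the proof. ∎

The benefit of splitting appears in the cross term. Deleting the bin gains $\varepsilon z_1z_2$, while throwing its halves separately costs only $q^2z_1z_2\approx\varepsilon^2z_1z_2$.

**Proof of Theorem 1(c).** Take $s=n/2$. Let $S$ be a random set containing each bin independently with probability $\varepsilon$, and let $L(S)$ be its total initial load. Then
$$e^{\Phi_0}=\prod_i f(L_i)=\mathbb E_S\,e^{\lambda L(S)}.$$
For fixed $S$, the uniform initial placement gives
$$\mathbb E\,e^{\lambda L(S)}=\big(1+(e^\lambda-1)|S|/n\big)^n\le e^{2\lambda|S|}.$$
Averaging over $S$ yields $\mathbb E\,e^{\Phi_0}\le f(2)^n\le e^{4\varepsilon\lambda n}=e^{4\eta x}$.

By Lemma 4, the phase is good except with probability at most $e^{-0.8x}\le n^{-c-1}$. Here $\lambda$ is a constant and $\varepsilon x=o(1)$, so Lemma 3 gives load $O(\log n)$ and recourse $O(n)$. ∎

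## 3. The uniform and two-choices rules

Suppose that events are revealed in order, and that the $i$-th has probability at most a fixed number $p_i$ given the past. Then any specified set of them all occur with probability at most the product of their $p_i$. So if $\sum p_i\le\Lambda$, then for every $b>0$,
$$\Pr[\text{at least $b$ of the events occur}]\le(e\Lambda/b)^b.\tag{1}$$
Indeed, for integer $b$ a union bound over sets of size $b$ gives at most $\Lambda^b/b!$. For real $b$, the right side of (1) is at least $1$ when $b\le e\Lambda$ and is decreasing afterwards, so we may round $b$ up.

A *throw* is the placement of one ball. We index throws by their phase and their position in it. An event about a throw that is never made does not occur.

### Recourse, for both rules

Fix a phase $j$ and a set $S$ of at least $s_j$ bins. Say that a throw of this phase *misses* $S$ if all bins of $S$ are live and the ball lands outside $S$. While $S$ is entirely live, it contains at least half of the live bins. So under either rule a miss has conditional probability at most $3/4$.

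Suppose the phase makes at least $20n$ throws, and let $S$ be the set of bins that survive it. No ball leaves $S$ during the phase, so at most $n$ throws land in $S$. Thus at least $19n$ of the first $20n$ throws miss $S$. By a union bound over $S$ and over these throws, this has probability at most
$$2^n\binom{20n}{n}\Big(\frac34\Big)^{19n}\le\Big(40e\,(3/4)^{19}\Big)^n<2^{-n}.$$
So w.h.p. every phase makes fewer than $20n$ throws, and the recourse is at most $20\ell n$.

For the load bounds we may therefore halt the game as soon as some phase has made $20n$ throws. We count the initial placement as phase $0$, with $s_0=n$, and write $u=2^\ell$.

### Load of the uniform rule

A throw in phase $j$ hits a given bin with conditional probability at most $1/s_j$. So (1) applies to the hits on that bin, with
$$\sum_{j=0}^\ell \frac{20n}{s_j}\le40u=\Lambda .$$
Put $r=(\ln n)/u$ and $y=1+r/\ln(2+r)$, and take $b=Cuy$ with $C\ge40e^2$. Since $ey\ge\sqrt{2+r}$, the bin receives $b$ or more balls with probability at most $(ey)^{-Cuy}\le n^{-C/2}$. For large $C$, a union bound over the bins proves Theorem 1(a). ∎

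### Load of the two-choices rule

For an integer $h\ge0$, let $X_h$ be the largest value ever taken by $\sum_{i\text{ live}}\max\{L_i-h,0\}$. Then $X_0\le n$, and the maximum load is at most $h+X_h$.

Fix $a,b>0$ and an integer $D\ge1$. Call a throw *high* if, just before it, at most $a/D$ live bins have load at least $h+D$, and the ball lands in one of them. Both of its choices must be such bins. So in phase $j$ a throw is high with conditional probability at most $(a/(Ds_j))^2$.

If $X_h\le a$, there are never more than $a/D$ such bins, and so $X_{h+D}$ is at most the number of high throws. By (1),
$$\Pr[X_h\le a,\ X_{h+D}>b]\le\Big(\frac{e\Lambda}{b}\Big)^b,\qquad \Lambda=\sum_{j=0}^\ell20n\Big(\frac a{Ds_j}\Big)^2\le\frac{27u^2a^2}{D^2n}.\tag{2}$$

We iterate (2). Let $B=5(c+1)$, $h_0=0$ and $b_0=n$. With $\beta_i=b_i/n$, define
$$h_{i+1}=h_i+\big\lceil18u\beta_i^{1/4}\big\rceil,\qquad b_{i+1}=\max\big\{B,\ \tfrac12n\beta_i^{5/4}\big\},$$
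and stop at the first index $I$ with $b_I=B$. Until then $\beta_i$ decreases doubly exponentially and satisfies $\beta_i\le2^{-i}$. Hence $I=O(\log\log n)$ and
$$h_I\le I+18u\sum_{i\ge0}2^{-i/4}=O(u+\log\log n).$$

Apply (2) with $h=h_i$, $D=h_{i+1}-h_i$, $a=b_i$ and $b=b_{i+1}$. Then $e\Lambda\le\frac14n\beta_i^{3/2}\le n(b/n)^{6/5}$, so the probability in (2) is at most $(b/n)^{b/5}$. This expression is log-convex in $b$, and $B\le b\le n/2$. It is therefore at most
$$\max\{(B/n)^{c+1},\,2^{-n/10}\}=O(n^{-c-1}).$$
So w.h.p. $X_{h_i}\le b_i$ for all $i\le I$, and the maximum load is at most $h_I+B$. This proves Theorem 1(b). ∎

## 4. No splitting, against an oblivious adversary

In the *1-split* rule, all balls of the deleted bin move together to one uniformly random live bin. The following is the remaining theorem of [5], proved there by a coupling with a branching process.

**Proposition 5.** *Suppose each bin starts with one ball and $T\le n/2$ deletions are fixed in advance. Then w.h.p. 1-split has maximum load $O(\log n)$ and recourse $O(n\log n)$.*

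*Proof.* Say bins $1,\dots,T$ are deleted in this order. Bin $i\le T$ picks an independent uniform parent in $\{i+1,\dots,n\}$, which defines a forest with $n-T$ trees. Every load, and the number of moves of every ball, is at most the size of the largest tree.

Reveal the parents in the order $T,\dots,1$. Each vertex joins a tree with probability proportional to that tree's current size. This is Pólya's urn, whose vector of sizes is uniform over compositions into $n-T$ positive parts. The uniformity follows by induction, because the transition probabilities into a composition $(a_i)$ of $N+1$ sum to $\sum_i(a_i-1)/N$, which is the same for all of them.

A uniform composition of $n$ into $n-T$ parts leaves a uniformly random set of $T$ of the $n-1$ gaps uncut. The first part exceeds $k$ exactly when the first $k$ gaps are uncut. By symmetry, any given tree has size greater than $k$ with probability at most $(T/(n-1))^k\le(2/3)^k$. A union bound over the trees finishes the proof. ∎

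## 5. The 2-split rule for any number of rounds

**Proof of Theorem 2.** Write $\varepsilon_j,\lambda_j,f_j$ for the parameters of Section 2 in phase $j$. From one phase to the next, $\varepsilon$ doubles and $\lambda$ halves, and always $\varepsilon_j\lambda_j=\eta x/n$. Let $J\le\ell$ be the last phase with $\varepsilon_J\le1/16$.

We claim that for $j<J$ and every load $L$,
$$\ln f_{j+1}(L)\le\tfrac12\ln f_j(L)+5\eta xL/n.\tag{3}$$
Put $\varepsilon=\varepsilon_j$ and $z=e^{\lambda_{j+1}L}-1$, so that
$$f_{j+1}(L)=1+2\varepsilon z,\qquad f_j(L)=1+2\varepsilon z+\varepsilon z^2 .$$
If $z\ge4$, then $2\varepsilon z+4\varepsilon^2z^2\le\varepsilon z^2$, and so $f_{j+1}(L)^2\le f_j(L)$. If $z<4$, then $z\le5\ln(1+z)=5\lambda_{j+1}L$, and so $\ln f_{j+1}(L)\le2\varepsilon z\le5\eta xL/n$. This proves (3).

Phase 1 is good w.h.p., as shown in Section 2. If phase $j<J$ is good, summing (3) over the live bins shows that phase $j+1$ starts with $\Phi_0\le x/2+5\eta x$. By Lemma 4, phase $j+1$ is then good except with probability at most $e^{-0.39x}\le n^{-c-1}$.

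So w.h.p. phases $1,\dots,J$ are all good. By Lemma 3, their loads are $O(2^\ell\log n)$, and their total recourse is at most
$$(\ell+4\varepsilon_Jx)\,n/\eta^2.\tag{4}$$

If $2^\ell\le\sqrt n$, then $\varepsilon_\ell x=o(1)$. Hence $J=\ell$ and (4) is $O(\ell n)$, as required.

If $2^\ell>\sqrt n$, then $x=O(\ell)$, so (4) is again $O(\ell n)$. It remains to handle the later phases when $J<\ell$. In that case $s_{J+1}<16x/\eta$, so only $O(x)=O(\ell)$ rounds follow phase $J$, and each moves at most $n$ balls. The same inequality gives $n=O(2^\ell\log n)$, so the load bound holds trivially in these rounds. ∎
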